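# A short proof of Fino's theorem on almost Kähler Lie groups with J-invariant Ricci tensor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fino classified the left-invariant strictly almost Kähler structures with $J$-invariant Ricci tensor on four-dimensional Lie groups. We give a short, self-contained proof with no case distinctions. In a unitary frame adapted to $\nabla J$, the condition on the Ricci tensor is linear. Five coefficients of the Jacobi identity and one sum of squares then determine the Lie algebra.

## 1. The theorem and its history

An almost Hermitian structure $(g,J)$ is *almost Kähler* if $\Omega=g(J\cdot,\cdot)$ is closed, and *strictly* so if moreover $J$ is not integrable. The condition $\rho(J\cdot,J\cdot)=\rho$ on the Ricci tensor is the Euler–Lagrange equation of a variational problem of Blair and Ianus [2].

The basic four-dimensional example is Kowalski's proper 3-symmetric space [7] (see also [1, §4.1]). Up to homothety it is $\mathbb R^4$, with coordinates $(\xi,\eta,u,v)$ and metric

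$$
g_K=(w-\xi)\,du^2-2\eta\,du\,dv+(w+\xi)\,dv^2+d\xi^2+d\eta^2-dw^2,\qquad w=\sqrt{1+\xi^2+\eta^2}.
$$

Fino [5] showed that Lie groups give nothing else. We write $e^{ij}=e^i\wedge e^j$ and let $J$ act on 1-forms through the metric.

**Theorem (Fino).** *Let $G$ be a four-dimensional Lie group with a left-invariant strictly almost Kähler structure $(g,J,\Omega)$ whose Ricci tensor $\rho$ is $J$-invariant.*

**(a)** *There are a number $t>0$ and a left-invariant orthonormal coframe such that $Je^1=e^2$, $Je^3=e^4$, $\Omega=e^{12}+e^{34}$ and*

$$
de^1=\tfrac t2e^{14}+te^{23},\qquad de^2=-\tfrac t2e^{24},\qquad de^3=te^{34},\qquad de^4=0. \tag{1}
$$

*In this coframe $\rho=\operatorname{diag}(0,0,-\frac32t^2,-\frac32t^2)$.*

**(b)** *The Lie algebra $\mathfrak g$ of $G$ is the algebra $\mathfrak g_{4,9}(\frac12)$ given by*

$$
df^1=0,\qquad df^2=\tfrac12f^{12},\qquad df^3=-f^{13},\qquad df^4=-\tfrac12f^{14}-f^{23}, \tag{2}
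$$

*and $g$ is homothetic to $\sum (f^i)^2$.*

**(c)** *The curvature satisfies Gray's second identity [6],*

$$
R_{X,Y,U,V}=R_{JX,JY,U,V}+R_{JX,Y,JU,V}+R_{JX,Y,U,JV}. \tag{G2}
$$

*If $G$ is simply connected, then $(G,g)$ is homothetic to $(\mathbb R^4,g_K)$.*

Part (a) is the main theorem of [5], Theorem 2.1 in the arXiv version, to which we refer throughout. That theorem asserts that the structure equations belong to a family with two parameters $s\in\mathbb R$ and $t\neq0$. Equations (1) are the member $s=0$, so (a) is a slightly sharper formulation. Parts (b) and (c) are Theorem 2.2 and Corollary 3.1 of [5].

**The known proof.** The argument in [5] starts from the theorem that a four-dimensional symplectic Lie group is solvable. It then writes down 4 linear and 18 quadratic equations in 18 real unknowns. The solutions are listed in 17 families, without the elimination being shown. Twelve families are Kähler, and the other five are identified with one another. The identification with Kowalski's space uses the theorem of Apostolov, Armstrong and Drăghici [1] that a strictly almost Kähler four-manifold satisfying (G2) is locally homothetic to that space. Later papers such as [3, 4] quote Fino's classification, and I know of no other proof of it.

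**What is new.** The contribution of this paper is the proof. It uses only Cartan's structure equations and the symmetries of the curvature tensor. It needs no solvability theorem, no classification, no rigidity theorem and no machine computation.

The idea is to normalize $\nabla J\ne0$ at the outset. This removes all the Kähler solutions and makes the Ricci condition linear. Frames adapted to $\nabla J$ are a standard tool in almost Kähler geometry (see [1, 8]). The fact that the derivative of $\nabla J$ determines the $J$-anti-invariant part of $\rho$ is also known [1, §2]. We rederive what we need in Steps 1 and 2. The decisive new point is the pair of identities (9) and (10) in Step 3.

## 2. Proof of part (a)

All vector fields and forms in this section are left-invariant, and all tensors are extended complex-linearly. Juxtaposition of forms denotes the wedge product. We use

$$
R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]},\qquad \rho(X,Y)=\operatorname{tr}\big(V\mapsto R(V,X)Y\big).
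$$

### Step 1. An adapted frame

Let $Z,W$ be a unitary basis of $\mathfrak g^{1,0}$, so that $g(Z,\bar Z)=g(W,\bar W)=1$ and $g(Z,\bar W)=0$. Let $\alpha,\beta$ be the dual $(1,0)$-forms, and put

$$
A=\alpha\bar\alpha,\qquad B=\beta\bar\beta .
$$

Then $\bar A=-A$, $\bar B=-B$ and $\Omega=i(A+B)$.

Since the Levi-Civita connection is metric, there are complex 1-forms $a,b,\gamma,\tau$, with $a$ and $b$ imaginary, such that

$$
\nabla Z=a\otimes Z-\bar\gamma\otimes W+\tau\otimes\bar W,\qquad
\nabla W=\gamma\otimes Z+b\otimes W-\tau\otimes\bar Z. \tag{3}
$$

Since it is torsion-free,

$$
d\alpha=-a\alpha-\gamma\beta+\bar\tau\bar\beta,\qquad
d\beta=\bar\gamma\alpha-b\beta-\bar\tau\bar\alpha. \tag{4}
$$

Hence $d(A+B)=2(\tau\alpha\beta-\bar\tau\bar\alpha\bar\beta)$. The two terms have different types, so $d\Omega=0$ says that $\tau$ has type $(1,0)$. Also $\tau\neq0$, since otherwise (3) gives $\nabla J=0$ and $J$ is integrable.

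A unitary change of basis multiplies $\tau=g(\nabla Z,W)$ by its determinant. We may therefore choose $W$ in the kernel of $\tau$, and then adjust the phase of $W$ so that $\tau=\lambda\alpha$ with $\lambda>0$. Now replace $g$ by $\lambda^2g$ and $Z,W$ by $Z/\lambda,W/\lambda$. This leaves $\nabla$, $\rho$ and $\tau$ unchanged, and gives

$$
\tau=\alpha .
$$

The substitution $(Z,W)\mapsto(\zeta Z,\zeta^{-2}W)$ with $|\zeta|=1$ preserves both this equation and the form $a$. So we may also assume that $q:=a(W)$ is real and nonnegative.

### Step 2. The Ricci condition is linear

Put $\sigma=2a+b$ and $F=g(R(\cdot,\cdot)Z,W)$. Differentiating the first equation of (3), taking the $\bar W$-component and using (4), we get

$$
F=d\tau-(a+b)\tau=-\sigma\alpha-\gamma\beta+\bar\alpha\bar\beta. \tag{5}
$$

Let $X=\mu Z+\nu W$. Then $g(R(\cdot,\cdot)X,Z)=-\nu F$ and $g(R(\cdot,\cdot)X,W)=\mu F$. The operator $V\mapsto R(V,X)X$ is $g$-symmetric, so its trace is

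$$
\begin{aligned}
\rho(X,X)&=2g(R(\bar Z,X)X,Z)+2g(R(\bar W,X)X,W)\\
&=2F(\mu\bar W-\nu\bar Z,\;X)\\
&=-2\mu^2\sigma(\bar W)+2\mu\nu\big(\sigma(\bar Z)-\gamma(\bar W)\big)+2\nu^2\gamma(\bar Z).
\end{aligned}
$$

The tensor $\rho$ is $J$-invariant exactly when this vanishes for all $\mu,\nu$. That is, $\sigma(\bar W)=\gamma(\bar Z)=0$ and $\sigma(\bar Z)=\gamma(\bar W)$. Since $\sigma$ and $a$ are imaginary, there are $x,y,z,p\in\mathbb C$ with

$$
\sigma=z\bar\alpha-\bar z\alpha,\qquad
\gamma=x\alpha+y\beta+z\bar\beta,\qquad
a=\bar p\alpha-p\bar\alpha+q(\beta-\bar\beta). \tag{6}
$$

Substituting these and $b=\sigma-2a$ into (4) gives

$$
\begin{aligned}
d\alpha&=-pA+zB+(q-x)\,\alpha\beta-q\,\alpha\bar\beta+\bar\alpha\bar\beta,\\
d\beta&=-\bar xA+2qB+2\bar p\,\alpha\beta-\bar y\,\alpha\bar\beta-(2p+z)\,\bar\alpha\beta .
\end{aligned} \tag{7}
$$

### Step 3. The Jacobi identity forces $x=y=z=p=0$ and $q=\frac12$

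By (7) and the Leibniz rule, with one bracket for each of its two terms,

$$
\begin{aligned}
d(\beta\bar\beta)&=\big[2\bar p\,\alpha B-(2p+z)\bar\alpha B-\bar x\,\bar\beta A\big]-\big[(2\bar p+\bar z)\alpha B-2p\,\bar\alpha B+x\,\beta A\big],\\
d(\alpha\beta)&=\big[q\,\alpha B-\bar\alpha B-p\,\beta A\big]-\big[2q\,\alpha B-(2p+z)\beta A\big],\\
d(\alpha\bar\beta)&=\big[(q-x)\alpha B-p\,\bar\beta A\big]-\big[-2q\,\alpha B-y\,\beta A+2p\,\bar\beta A\big].
\end{aligned}
$$

Put $r=p+z$. These formulas, their conjugates and $d\Omega=0$ give the following coefficients in the basis $\alpha B,\bar\alpha B,\beta A,\bar\beta A$ of 3-forms.

$$
\begin{array}{c|cccc}
 &\alpha B&\bar\alpha B&\beta A&\bar\beta A\\ \hline
dA=-dB&\bar z&z&x&\bar x\\
d(\alpha\beta)&-q&-1&r&0\\
d(\alpha\bar\beta)&3q-x&0&y&-3p\\
d(\bar\alpha\bar\beta)&1&q&0&-\bar r\\
d(\bar\alpha\beta)&0&\bar x-3q&3\bar p&-\bar y
\end{array}
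$$

Applying $d$ to (7), we obtain

$$
0=-r\,dA+(q-x)\,d(\alpha\beta)-q\,d(\alpha\bar\beta)+d(\bar\alpha\bar\beta), \tag{8a}
$$

$$
0=-(\bar x+2q)\,dA+2\bar p\,d(\alpha\beta)-\bar y\,d(\alpha\bar\beta)-(2p+z)\,d(\bar\alpha\beta). \tag{8b}
$$

We read off five coefficients from the table.

$$
\begin{array}{lll}
\text{(J1)}\quad&\alpha B\text{ in (8a):}\quad&1+2qx=r\bar z+4q^2,\\[2pt]
\text{(J2)}&\bar\alpha B\text{ in (8a):}&x=rz,\\[2pt]
\text{(J3)}&\bar\beta A\text{ in (8a):}&3pq-r\bar x=\bar r,\\[2pt]
\text{(J4)}&\bar\alpha B\text{ in (8b):}&2(3pq-r\bar x)=2\bar p-qz,\\[2pt]
\text{(J5)}&\beta A\text{ in (8b):}&-2qx=\bar pz+4|p|^2+|x|^2+|y|^2.
\end{array}
$$

Adding (J1) and (J5) gives

$$
1=4q^2+|r|^2+3|p|^2+|x|^2+|y|^2, \tag{9}
$$

so $0\le q\le\frac12$. Comparing (J3) with (J4) gives

$$
2\bar z=-qz. \tag{10}
$$

Taking absolute values in (10), we conclude that $z=0$. Then (J2) gives $x=0$, (J5) gives $p=y=0$, and (9) gives $q=\frac12$.

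### Step 4. Reading off the result

We have shown that $\sigma=\gamma=0$, that $a=\frac12(\beta-\bar\beta)$, and that

$$
d\alpha=\tfrac12\,\alpha(\beta-\bar\beta)+\bar\alpha\bar\beta,\qquad d\beta=\beta\bar\beta. \tag{11}
$$

Put $t=\sqrt2\,\lambda$ and define real 1-forms by

$$
\alpha=\tfrac t2(e^1+ie^2),\qquad \beta=\tfrac t2(e^4-ie^3).
$$

The rescaled metric is $2(|\alpha|^2+|\beta|^2)=\lambda^2\sum(e^i)^2$, so the $e^i$ are orthonormal for the original metric. The forms $e^1+ie^2$ and $e^3+ie^4$ have type $(1,0)$. Hence $Je^1=e^2$, $Je^3=e^4$, and the original symplectic form is $e^{12}+e^{34}$. Equations (11) become

$$
d(e^1+ie^2)=\tfrac t2\,(e^{14}+2e^{23}-ie^{24}),\qquad d(e^4-ie^3)=-it\,e^{34},
$$

which is (1).

It remains to find $\rho$. Equations (3) now read

$$
\nabla Z=a\otimes Z+\alpha\otimes\bar W,\qquad \nabla W=-2a\otimes W-\alpha\otimes\bar Z .
$$

We have $da=B$ by (11) and $F=\bar\alpha\bar\beta$ by (5). Differentiating once more therefore gives

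$$
R(\cdot,\cdot)Z=(A+B)\otimes Z+\bar\alpha\bar\beta\otimes\bar W,\qquad
R(\cdot,\cdot)W=(A-2B)\otimes W-\bar\alpha\bar\beta\otimes\bar Z. \tag{12}
$$

Taking traces, $\rho(\cdot,Z)=\bar\alpha-\bar\alpha=0$ and $\rho(\cdot,W)=-2\bar\beta-\bar\beta=-3\bar\beta$. Hence

$$
\rho=-3(\beta\otimes\bar\beta+\bar\beta\otimes\beta)=-\tfrac32t^2\big((e^3)^2+(e^4)^2\big).
$$

This proves (a). ∎

## 3. Proof of parts (b) and (c)

**The Lie algebra.** Put $(f^1,f^2,f^3,f^4)=t\,(e^4,e^2,e^3,-e^1)$. Then (1) becomes (2), and $\sum(f^i)^2$ is $t^2$ times the original metric. This proves (b).

**Gray's identity.** Evaluate (G2) on vectors $X_1,\dots,X_4$ with $JX_k=i\varepsilon_kX_k$, where $\varepsilon_k=\pm1$. It becomes

$$
(\varepsilon_1+\varepsilon_2+\varepsilon_3+\varepsilon_4)\,R_{X_1,X_2,X_3,X_4}=0.
$$

By (12) and its conjugate, every nonzero component of $R$ has two arguments of each type. So (G2) holds.

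**The isometry.** Consider the simply connected group of matrices

$$
M=\begin{pmatrix}h^{1/2}&-mh^{-1/2}&u\\0&h^{-1/2}&v\\0&0&1\end{pmatrix},\qquad h>0,\quad m,u,v\in\mathbb R .
$$

Up to constant factors, the nonzero entries of $M^{-1}dM$ are the left-invariant forms

$$
f^1=\frac{dh}h,\qquad f^2=h^{1/2}dv,\qquad f^3=\frac{dm}h,\qquad f^4=h^{-1/2}(du+m\,dv),
$$

and they satisfy (2). So a simply connected $G$ is isomorphic to this group, and by (b) its metric is homothetic to

$$
\frac{du^2+2m\,du\,dv+(m^2+h^2)\,dv^2}{h}+\frac{dm^2+dh^2}{h^2}. \tag{13}
$$

The formulas

$$
w-\xi=\frac1h,\qquad \eta=-\frac mh,\qquad w+\xi=\frac{m^2+h^2}h
$$

define the standard isometry from the hyperbolic upper half-plane onto the hyperboloid $w=\sqrt{1+\xi^2+\eta^2}$ with metric $d\xi^2+d\eta^2-dw^2$. They turn (13) into $g_K$. This proves (c). ∎

**Remark (the converse).** The matrix group above realizes (11). The connection written down in Step 4 is metric, and it is torsion-free by (11), so it is the Levi-Civita connection. By Step 1 the structure is almost Kähler, and by Step 2 its Ricci tensor is $J$-invariant. It is not integrable, because $d\alpha$ has a nonzero $(0,2)$-part. Thus, up to isomorphism and scaling, there is exactly one four-dimensional strictly almost Kähler Lie algebra with $J$-invariant Ricci tensor.

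## References

1. V. Apostolov, J. Armstrong, T. Drăghici, *Local rigidity of certain classes of almost Kähler 4-manifolds*, Ann. Global Anal. Geom. 21 (2002), 151–176; arXiv:math/9911197.
2. D. E. Blair, S. Ianus, *Critical associated metrics on symplectic manifolds*, Contemp. Math. 51 (1986), 23–29.
3. J. Davidov, *Harmonic almost Hermitian structures*, arXiv:1605.06804.
4. J. Davidov, A. Ul Haq, O. Mushkarov, *Almost complex structures that are harmonic maps*, arXiv:1504.01610.
5. A. Fino, *Almost Kähler 4-dimensional Lie groups with $J$-invariant Ricci tensor*, Differential Geom. Appl. 23 (2005), 26–37; arXiv:math/0308014.
6. A. Gray, *Curvature identities for Hermitian and almost Hermitian manifolds*, Tôhoku Math. J. 28 (1976), 601–612.
7. O. Kowalski, *Generalized Symmetric Spaces*, Lecture Notes in Mathematics 805, Springer, 1980.
8. T. Oguro, K. Sekigawa, *Notes on strictly almost Kähler Einstein manifolds of dimension four*, Yokohama Math. J. 51 (2004), 19–27.
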